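\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\bf C}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Out{{\rm Out}}
\def\Ind{{\rm Ind}}
\def\GR{{\rm GR}}
\def\tr{{\rm tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\vskip 0.1in\noindent{\bf #1: }}

\begin{document}

\begin{center}
{\LARGE Kernel bundles and the maximal spanning conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A basic question in frame theory is whether a matrix can be recovered from measurements taken along one orbit of a group. Let $\pi$ be an irreducible projective unitary representation of a finite group $G$ on a space $V$ of dimension $d$. A vector $v$ is called maximal spanning if the rank one operators
$$(\pi(g)v)(\pi(g)v)^*,\qquad g\in G,\leqno(1.1)$$
span $\End(V)$. In that case every matrix $X$ is determined by the numbers $\ip{X\pi(g)v}{\pi(g)v}$. In particular, the orbit does phase retrieval, and it gives a covariant informationally complete quantum measurement.

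Li, Juste, Brennan, Cheng and Han \cite{LJBCH} proved that such a vector exists when $G$ is abelian, and they conjectured that it always exists. Further cases were treated by Cheng and Han \cite{CH}. Bartusel, F\"uhr and Oussa \cite{BFO} settled the affine groups of prime fields, and Cheng extended this to all finite fields (see the account in \cite{L}). F\"uhr and Oussa \cite{FO} proved the weaker phase retrieval property for classes of nilpotent groups. These arguments depend on the special structure of the group, and they leave two problems. First, for an arbitrary group we know of no published lower bound on the span of (1.1) that comes near $d^2$. Second, the conjecture is open for the finite simple groups, where there are no normal subgroups to exploit.

We treat both problems for large dimensions and large groups. Our main result is the asymptotic form of the conjecture, with no hypothesis on the group or on the multiplier: {\em for almost every $v$, the operators {\rm (1.1)} span a space of dimension greater than $d^2-4d^{5/3}$} (Corollary 4.5). It is a case of a theorem on tensor products: {\em if $V,U$ are irreducible projective unitary representations of any group, of dimensions $a\leq b$, then a generic pure tensor generates a subrepresentation of $V\otimes U$ of codimension less than $10a^{5/3}$} (Theorem 4.4). The proof does not use the classification of finite simple groups.

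Our second result is exact: {\em the conjecture holds whenever the projective image of $G$ has a nonabelian simple normal subgroup of sufficiently large order} (Theorem 5.2). So it holds for every irreducible projective representation of all but finitely many simple groups and symmetric groups. This part uses the classification. We do not prove the conjecture in full. For a general group the error term remains, and we do not determine whether any small simple group is an exception.

The main idea is the following. Each irreducible constituent of $V\otimes U$ gives a matrix $T(v,u)$, bilinear in $v$ and $u$, whose kernel measures the failure of $v\otimes u$ to generate. The kernels form a holomorphic vector bundle. Schur orthogonality forces a kernel of large dimension to turn quickly as $v$ and $u$ move. However, its mean square speed is bounded by a degree, and the degree is at most the rank of $T$.

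Several ingredients are known. The reduction to multiplicity spaces is standard (see \cite[Remark 6.8]{BFO}). In section 3 we use the geometric rank of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}, a tangent space argument as in Cohen and Moshkovitz \cite{CM}, and the fact that semistable tensors have no large zero block, as in \cite{BCC}. Lemma 4.1 is a form of the classical relation between curvature and degree \cite{GH}.

Section 2 introduces the matrices $T(v,u)$. Section 3 shows that only a few of them can have a kernel. The kernel bundle is studied in section 4, and simple groups in section 5. Section 6 contains examples.

\section{Pure tensors and multiplicity spaces}

\subsection{Review of cyclic subspaces}

All vector spaces are complex and finite dimensional. Inner products are linear in the first variable. Linear and multilinear maps carry the Hilbert--Schmidt norm.

Let $\pi,\rho$ be irreducible projective unitary representations of a group $G$ on $V,U$, and put $a=\dim V$, $b=\dim U$. The multipliers may differ, and $G$ may be infinite. We replace $G$ by the subgroup of ${\rm U}(V)\times {\rm U}(U)$ generated by the pairs $(\pi(g),\rho(g))$. This changes no invariant subspace of $V$, $U$ or $V\otimes U$. So we may assume that $V,U$ are linear unitary representations. Let $C(v,u)$ be the span of all $gv\otimes gu$.

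\head{Definition 2.1}{\it The defect $\Delta(V,U)$ is the least codimension of $C(v,u)$ in $V\otimes U$, as $v,u$ vary.}

\head{Lemma 2.2}{\it The least codimension is attained on a nonempty Zariski open subset of $V\times U$. Moreover, for almost every $v\in V$ the operators {\rm (1.1)} span a subspace of codimension $\Delta(V,V^*)$ in $\End(V)$.}

\head{Proof} Take a pair attaining the minimum, and choose $g_1,\dots,g_n$ such that the $g_iv\otimes g_iu$ form a basis of $C(v,u)$. Some $n\times n$ minor of their coordinate matrix is a nonzero polynomial $P(v,u)$, and the minimum is attained wherever $P\neq0$. For $U=V^*$, the operators (1.1) are the tensors $gv\otimes gv^*$, where $v^*=\ip{\cdot}{v}$. The function $P(v,v^*)$ is a nonzero polynomial in the coordinates of $v$ and their conjugates. Hence it is nonzero almost everywhere. $\Box$

\vskip 0.1in
Thus the conjecture says that $\Delta(V,V^*)=0$.

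\subsection{Evaluation maps and orthogonality}

Fix an irreducible constituent $Y$ of $V\otimes U$. Put
$$M=\Hom_G(V\otimes U,Y),\qquad m=\dim M,\qquad w=\dim Y,$$
and define
$$T(v,u):M\rightarrow Y,\qquad T(v,u)\phi=\phi(v\otimes u).\leqno(2.1)$$
Let $r\geq1$ be the maximal rank of $T(v,u)$. It is attained on a nonempty Zariski open set $\Omega\subset V\times U$. On $\Omega$, the kernel and cokernel have dimensions
$$k=m-r,\qquad c=w-r.$$
We add a subscript $Y$ when $Y$ varies. We call $Y$ {\it deficient} if $k>0$.

\head{Lemma 2.3}{\it $\Delta(V,U)=\sum_Y k_Yw_Y$, where $Y$ runs over the isomorphism classes of constituents.}

\head{Proof} An equivariant map kills $v\otimes u$ if and only if it kills $C(v,u)$. So $\dim\ker T(v,u)$ is the multiplicity of $Y$ in $(V\otimes U)/C(v,u)$. The finitely many sets $\Omega_Y$ have a common point. $\Box$

\vskip 0.1in
From now on $(v_i)$ and $(u_j)$ are orthonormal bases of $V$ and $U$, and $\mu$ runs over an orthonormal basis of $M$.

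\head{Lemma 2.4}{\it For $\phi,\phi'\in M$ we have
$$\sum_j\ip{\phi(v\otimes u_j)}{\phi'(v'\otimes u_j)}=\frac1a\ip{\phi}{\phi'}\ip{v}{v'},\leqno(2.2)$$
$$\sum_i\ip{\phi(v_i\otimes u)}{\phi'(v_i\otimes u')}=\frac1b\ip{\phi}{\phi'}\ip{u}{u'},\leqno(2.3)$$
$$\phi\phi^*=\frac{|\phi|^2}{w}\,1_Y.\leqno(2.4)$$
Consequently,
$$ma\leq bw,\qquad mb\leq aw,\qquad mw\leq ab,\qquad m\leq\min(a,b,w).\leqno(2.5)$$}

\head{Proof} The left side of (2.2) is independent of the basis $(u_j)$. Hence it is an invariant sesquilinear form in $v,v'$. By Schur's lemma it is a multiple of $\ip{v}{v'}$, and taking the trace gives the constant. The same argument proves (2.3) and (2.4).

By (2.2), $M\otimes V$ embeds in $\Hom(U,Y)$. By (2.3), $M\otimes U$ embeds in $\Hom(V,Y)$. Also $Y^{\oplus m}$ embeds in $V\otimes U$. These give the first three inequalities. Multiplying them in pairs gives the last. $\Box$

\head{Lemma 2.5}{\it Let $v,u$ be unit vectors, and let $Q$ be an orthogonal projection of $Y$ of rank $c$. Then
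$$\sum_{\mu,j}|Q\mu(v\otimes u_j)|^2\leq\frac cb,\qquad \sum_{\mu,i}|Q\mu(v_i\otimes u)|^2\leq\frac ca.\leqno(2.6)$$}

\head{Proof} By (2.3), the maps $\sqrt b\,\mu(\cdot\otimes u_j)$ are orthonormal in $\Hom(V,Y)$. For a unit vector $y\in Y$, the map $v'\mapsto\ip{v'}{v}y$ has norm one. Bessel's inequality gives
$$b\sum_{\mu,j}|\ip{\mu(v\otimes u_j)}{y}|^2\leq1.$$
Sum over an orthonormal basis of the image of $Q$. The second inequality is symmetric to the first. $\Box$

\section{Geometric rank and deficient constituents}

Let $F$ be a trilinear form on $E_1\times E_2\times E_3$, and put $n_i=\dim E_i$. Its geometric rank is
$$\GR(F)={\rm codim}\,\{(x,y)\in E_1\times E_2\mid F(x,y,\cdot)=0\}.$$
By \cite[Theorems 3.1 and 3.2]{KMZ}, this number is unchanged when the three factors are permuted, and
$$\GR(F)=\min_j\Bigl(j+{\rm codim}\,\{x\in E_1\mid {\rm rank}\,F(x,\cdot,\cdot)=j\}\Bigr),\leqno(3.1)$$
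where the minimum is over nonempty strata.

\head{Definition 3.1}{\it Suppose that the $E_i$ are Hilbert spaces. We call $F$ balanced if, for each $i$, the contraction of $F$ with any unit vector of $E_i$ has squared norm $1/n_i$.}

\vskip 0.1in
A balanced form has norm one. By Lemma 2.4, every unit vector $\phi\in M$ gives a balanced form $F_\phi(v,u,\xi)=\xi(\phi(v\otimes u))$ on $V\times U\times Y^*$.

\head{Lemma 3.2}{\it If $F$ is balanced, then for every ordering of the factors
$$\GR(F)\geq\min\Bigl(n_1,\frac{n_2n_3}{n_2+n_3}\Bigr).\leqno(3.2)$$}

\head{Proof} Choose a stratum attaining the minimum in (3.1). Let $j$ be its rank and $s$ its codimension. Let $x$ be a smooth point of a component of codimension $s$, and let $K_1$ be the tangent space at $x$. Let $K_2\subset E_2$ and $K_3\subset E_3$ be the two kernels of $F(x,\cdot,\cdot)$. Both have codimension $j$.

We claim that $F$ vanishes on $K_1\times K_2\times K_3$. Take a holomorphic curve $x(t)$ in the stratum with $x(0)=x$. Since the rank is constant, each $y\in K_2$ extends to a curve $y(t)$ with $F(x(t),y(t),\cdot)=0$. Differentiating at $t=0$ and evaluating at $z\in K_3$ gives $F(x'(0),y,z)=0$. This proves the claim.

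Now use orthonormal bases adapted to the $K_i$. Every nonzero coefficient of $F$ involves a basis vector of some $K_i^\perp$. Therefore
$$1=|F|^2\leq\frac{s}{n_1}+j\Bigl(\frac1{n_2}+\frac1{n_3}\Bigr).$$
Since $\GR(F)=s+j$, this implies (3.2). $\Box$

\head{Proposition 3.3}{\it Suppose that $a\leq b$.
\begin{description}
\item[(1)] If $Y$ is deficient, then $m>r\geq ab/(a+b)$.
\item[(2)] The sum of $w_Y$ over the deficient constituents is less than $a+b$.
\item[(3)] If a deficient constituent exists, then $b<(1+\sqrt2)a$.
\end{description}}

\head{Proof} Let $Y$ be deficient. The variety
$$\{([\phi],v,u)\in\P(M)\times\Omega\mid\phi(v\otimes u)=0\}$$
is a $\P^{k-1}$-bundle over $\Omega$, so it has dimension $a+b+k-1$. Some fibre of its projection to $\P(M)$ has dimension at least $a+b+k-m=a+b-r$. Thus $\GR(F_\phi)\leq r$ for some unit vector $\phi$. Applying Lemma 3.2 with two orderings, we obtain
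$$r\geq\min\Bigl(w,\frac{ab}{a+b}\Bigr),\qquad r\geq\min\Bigl(a,\frac{bw}{b+w}\Bigr).\leqno(3.3)$$
By (2.5), $r<m\leq\min(a,w)$. So the first inequality proves (1). Part (2) follows from (1) and $\sum_Ym_Yw_Y=ab$.

The second inequality of (3.3) gives $a>bw/(b+w)$. By (2.5) and (1), we also have $w\geq mb/a>b^2/(a+b)$. Hence
$$\frac1a<\frac1b+\frac1w<\frac1b+\frac{a+b}{b^2}.$$
This says that $b^2<2ab+a^2$, which proves (3). $\Box$

\section{The kernel bundle and the defect}

Proposition 3.3 leaves room for a defect that is a fixed proportion of $ab$, because large multiplicities do occur (see Example 6.1). We now bound $k$ itself.

Let $L(v):M\rightarrow Y$ depend linearly on $v\in\C^n$, with maximal rank $r\geq1$. Suppose that $L(v_0)$ has rank $r$ and kernel $K$. For $v$ near $v_0$, the kernel of $L(v)$ is the graph of a linear map
$$\Phi(v):K\rightarrow K^\perp,$$
where $\Phi$ is holomorphic and $\Phi(v_0)=0$. Define the speed $\sigma_L(v_0)\geq0$ of the kernel by
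$$\sigma_L(v_0)^2=\sum_{i=1}^n|\partial_i\Phi(v_0)|^2.\leqno(4.1)$$
It does not depend on the choice of orthonormal coordinates.

\head{Lemma 4.1}{\it The mean of $\sigma_L^2$ over the unit sphere of $\C^n$ is at most $(n-1)r$.}

\head{Proof} Choose $\xi_1,\dots,\xi_r\in Y^*$ such that
$$p(v)=(\xi_1\circ L(v))\wedge\cdots\wedge(\xi_r\circ L(v))\in\Lambda^rM^*$$
is not identically zero. It is a homogeneous polynomial map of degree $r$. Put $D=\sum_i\partial_i\bar\partial_i$, which is one quarter of the Laplacian.

Suppose that $p(v_0)\neq0$. Use orthonormal coordinates $x_t$ on $K$ and $y_s$ on $K^\perp$. For $v$ near $v_0$, the $r$ forms $y_s-\sum_t\Phi_{st}(v)x_t$ are a basis of the annihilator of $\ker L(v)$. So $p(v)$ is their wedge product times a nonvanishing holomorphic function $h(v)$. Therefore
$$|p|^2=|h|^2\det(1+\Phi\Phi^*).$$
We have $D\log|h|^2=0$ and $\log\det(1+\Phi\Phi^*)=|\Phi|^2+O(|v-v_0|^4)$. Hence
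$$D\log|p|^2=\sigma_L^2\qquad\mbox{wherever }p\neq0.\leqno(4.2)$$

For $\epsilon>0$, put $f_\epsilon=\log(|p|^2+\epsilon|v|^{2r})$. This function is smooth away from the origin. It is the logarithm of a sum of squared moduli of holomorphic functions, so $Df_\epsilon\geq0$. The difference $f_\epsilon-r\log|v|^2$ is homogeneous of degree zero. On the unit sphere its Laplacian equals its spherical Laplacian, which has mean zero. Since $D\log|v|^2=n-1$ on the unit sphere, $Df_\epsilon$ has mean $(n-1)r$. As $\epsilon\rightarrow0$, it converges almost everywhere to $\sigma_L^2$ by (4.2). Fatou's lemma completes the proof. $\Box$

\vskip 0.1in
We return to $T(v,u)$. For $(v,u)\in\Omega$, let $\sigma_1(v,u)$ be the speed of the kernel when only $v$ varies. Define $\sigma_2(v,u)$ in the same way for $u$.

\head{Lemma 4.2}{\it If $v,u$ are unit vectors and $(v,u)\in\Omega$, then
$$k\sqrt c\leq\frac{w}{\sqrt{ab}}\,\bigl(\sigma_1(v,u)+\sigma_2(v,u)\bigr).\leqno(4.3)$$}

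\head{Proof} We may assume that $k>0$. Then $c\geq k>0$ by (2.5). Let $K=\ker T(v,u)$, and let $Q$ be the orthogonal projection onto the orthogonal complement of the image of $T(v,u)$. It has rank $c$.

Write the nearby kernels as graphs of a holomorphic family $\Phi$ of maps $K\rightarrow K^\perp$. For $\kappa\in K$, let $A(\kappa,v')$ and $B(\kappa,u')$ be the derivatives of $\Phi\kappa$ at $(v,u)$ in the directions $(v',0)$ and $(0,u')$. They are elements of $M$, and $|A|=\sigma_1$, $|B|=\sigma_2$. For small $s,t$ we have
$$\bigl(\kappa+\Phi(v+sv',u+tu')\kappa\bigr)\bigl((v+sv')\otimes(u+tu')\bigr)=0.$$
Take the coefficient of $st$ and apply $Q$. The term containing the second derivative of $\Phi$ lies in the image of $T(v,u)$, so it disappears. We are left with
$$Q\kappa(v'\otimes u')+QA(\kappa,v')(v\otimes u')+QB(\kappa,u')(v'\otimes u)=0.\leqno(4.4)$$

Let $\kappa$ run over an orthonormal basis of $K$. Put $v'=v_i$ and $u'=u_j$, take the inner product of (4.4) with $\kappa(v_i\otimes u_j)$, and sum over $\kappa,i,j$. By (2.4), the first term contributes $\sum_\kappa\tr(Q\kappa\kappa^*)=kc/w$. Thus
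$$\frac{kc}{w}+S_1+S_2=0,\leqno(4.5)$$
where $S_1,S_2$ are the contributions of $A,B$. Expanding $A(\kappa,v_i)$ in the basis $(\mu)$ gives
$$S_1=\sum_{\mu,\kappa,i}\ip{A(\kappa,v_i)}{\mu}\;\ip{Q\mu(v\otimes\cdot)}{\kappa(v_i\otimes\cdot)}.$$
Here the last inner product is taken in $\Hom(U,Y)$. By (2.2), the maps $\sqrt a\,\kappa(v_i\otimes\cdot)$ are orthonormal in that space. Bessel's inequality and Lemma 2.5 give
$$\sum_{\mu,\kappa,i}|\ip{Q\mu(v\otimes\cdot)}{\kappa(v_i\otimes\cdot)}|^2\leq\frac1a\sum_\mu|Q\mu(v\otimes\cdot)|^2\leq\frac{c}{ab}.$$
By the Cauchy--Schwarz inequality, $|S_1|\leq\sigma_1\sqrt{c/(ab)}$. Interchanging $V$ and $U$ gives $|S_2|\leq\sigma_2\sqrt{c/(ab)}$. Now (4.3) follows from (4.5). $\Box$

\head{Proposition 4.3}{\it For every constituent $Y$,
$$k^3\leq k^2c\leq\frac{2w^2r(a+b-2)}{ab}.\leqno(4.6)$$}

\head{Proof} The first inequality holds because $m\leq w$. By Lemma 4.2,
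$$k^2c\leq\frac{2w^2}{ab}(\sigma_1^2+\sigma_2^2)$$
almost everywhere on the product of the two unit spheres. For almost every $u$, the linear family $v\mapsto T(v,u)$ has maximal rank $r$. By Lemma 4.1 and Fubini's theorem, the mean of $\sigma_1^2$ is at most $(a-1)r$. Similarly, the mean of $\sigma_2^2$ is at most $(b-1)r$. Taking means proves (4.6). $\Box$

\head{Theorem 4.4}{\it Let $V,U$ be irreducible projective unitary representations of an arbitrary group, of dimensions $a\leq b$. Then
$$\Delta(V,U)<2^{1/3}(a+b)^{5/3}.\leqno(4.7)$$
Moreover, $\Delta(V,U)=0$ if $b\geq(1+\sqrt2)a$. In all cases $\Delta(V,U)<10a^{5/3}$.}

\head{Proof} Let $Y$ be deficient. Then $rw<mw\leq ab$, and $w<a+b$ by Proposition 3.3(2). So (4.6) gives
$$k^3<2w(a+b)<2(a+b)^2.$$
Multiply the resulting bound on $k_Y$ by $w_Y$ and sum over the deficient constituents. Lemma 2.3 and Proposition 3.3(2) give (4.7). The second statement follows from Proposition 3.3(3). The last follows from the first two, since $2^{1/3}(2+\sqrt2)^{5/3}<10$. $\Box$

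\head{Corollary 4.5}{\it Let $\pi$ be an irreducible projective unitary representation of dimension $d$ of an arbitrary group $G$. For almost every $v$,
$$\dim{\rm span}\,\{(\pi(g)v)(\pi(g)v)^*\mid g\in G\}>d^2-4d^{5/3}.\leqno(4.8)$$
The span contains all but at most three of the isotypic components of $\End(V)$.}

\head{Proof} Take $U=V^*$ in (4.7) and use Lemma 2.2. By Proposition 3.3, a deficient constituent has $w\geq m>d/2$, and these dimensions add up to less than $2d$. So there are at most three deficient constituents. $\Box$

\section{Simple groups and maximal spanning vectors}

We show that a deficient constituent cannot exist in the presence of a large simple normal subgroup. For a finite nonabelian simple group $S$ and a nontrivial ordinary irreducible character $\theta$, put
$$B(\theta)=\{s\in S\mid|\theta(s)|>\theta(1)/16\}.$$
Only ordinary characters will be needed, although $V$ is projective. We first list the published estimates that we use. In them $\gamma,C$ are positive absolute constants.

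Let $S$ be of Lie type. Let $\ell$ be the rank of the ambient simply connected algebraic group, $N\geq\ell$ its number of positive roots, and $q\geq\sqrt2$ the parameter for which the Steinberg character has degree $q^N$. The standard order formulas give
$$|S|\geq\gamma\,q^{2N+\ell}/(\ell+1),\qquad|\Out(S)|\leq C\ell\log q.\leqno(5.1)$$
\begin{description}
\item[(L1)] (Larsen--Tiep \cite{LT}) If $s^S$ is the conjugacy class of $s$, then
$$|\theta(s)|\leq\theta(1)^{1-\gamma\log|s^S|/\log|S|}.$$
\item[(L2)] (Larsen--Malle--Tiep \cite{LMT}) $\theta(1)\leq C(1+\log\ell)^3q^N$.
\item[(L3)] (Fulman--Guralnick \cite{FG}) $S$ has at most $Cq^\ell$ conjugacy classes.
\end{description}
Next, let $n$ be sufficiently large, and let $\chi^\lambda$ be an irreducible character of $S_n$.
\begin{description}
\item[(A1)] (M\"uller--Schlage-Puchta \cite{MS}) If $f$ is the larger of $1$ and the number of fixed points of $s$, then
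$$|\chi^\lambda(s)|\leq\chi^\lambda(1)^{1-\gamma\log(n/f)/\log n}.$$
\item[(A2)] (Vershik--Kerov \cite{VK}) $\chi^\lambda(1)^2\leq n!\,e^{-\gamma\sqrt n}$.
\end{description}

\head{Lemma 5.1}{\it As $|S|\rightarrow\infty$, we have, uniformly in the nontrivial character $\theta$,
$$\frac{|\Out(S)|^2\,\theta(1)^2\,|B(\theta)|}{|S|}\rightarrow0.\leqno(5.2)$$}

\head{Proof} By the classification, we may assume that $S$ is of Lie type or alternating.

Suppose that $S$ is of Lie type. Then $q^\ell\rightarrow\infty$. By (5.1), (L2) and (L3),
$$|\Out(S)|^2\theta(1)^2/|S|\leq q^{-\ell(1-o(1))},\leqno(5.3)$$
while $|\Out(S)|=|S|^{o(1)}$ and $S$ has at most $|S|^{1/3+o(1)}$ classes. By (L1), each $s\in B(\theta)$ satisfies
$$\log|s^S|\leq\frac{\log16}{\gamma}\cdot\frac{\log|S|}{\log\theta(1)}.\leqno(5.4)$$

If $\theta(1)\geq|S|^{1/10}$, then (5.4) bounds $|s^S|$ by an absolute constant. Since $S$ acts faithfully on each nontrivial class, $B(\theta)=\{1\}$ for large $S$. So (5.2) follows from (5.3).

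Suppose that $\theta(1)<|S|^{1/10}$. By Jordan's theorem, $\theta(1)\rightarrow\infty$. Hence (5.4) gives $|s^S|\leq|S|^{o(1)}$, and $|B(\theta)|\leq|S|^{1/3+o(1)}$. The quotient in (5.2) is then at most $|S|^{1/5+1/3-1+o(1)}$, which tends to zero.

Now let $S=A_n$ with $n$ large. Then $|\Out(S)|=2$ and $\theta(1)\geq n-1$. Let $\theta$ be a constituent of the restriction of $\chi^\lambda$. We claim that
$$|\chi^\lambda(s)|>\chi^\lambda(1)/16\qquad\mbox{for }s\in B(\theta).\leqno(5.5)$$
This is clear if the restriction is irreducible. Otherwise $\lambda$ is self-conjugate. Let $h_1,\dots,h_j$ be its diagonal hook lengths, where $j\leq\sqrt n$. By \cite[section 2.5]{JK}, $\theta=\chi^\lambda/2$ except on elements of cycle type $(h_1,\dots,h_j)$. On those elements
$$|\theta|\leq\tfrac12\bigl(1+\sqrt{h_1\cdots h_j}\bigr)\leq n^{\sqrt n/2}.$$
Fill the diagram of $\lambda$ one antidiagonal at a time. This gives a standard tableau, and the entries of each pair of mirror cells may be exchanged independently. So $2\theta(1)=\chi^\lambda(1)\geq2^{(n-j)/2}$. Thus the exceptional elements are not in $B(\theta)$ for large $n$, which proves (5.5).

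By (5.5) and (A1), there is an absolute constant $C_1$ such that
$$\log(n/f)\leq C_1\log n/\log\theta(1)\qquad\mbox{for }s\in B(\theta).\leqno(5.6)$$
In particular $f\geq ne^{-2C_1}>1$, so $f$ is the number of fixed points of $s$. At most $n!/i!$ permutations have $i$ or more fixed points. There are three ranges to consider.

(i) If $\theta(1)\leq n^{2C_1}$, the quotient in (5.2) is at most $8n^{4C_1}/\lceil ne^{-2C_1}\rceil!$.

(ii) If $n^{2C_1}<\theta(1)\leq|S|^{1/10}$, then (5.6) gives $f\geq n/2$. The quotient is at most $8(n!)^{1/5}/\lceil n/2\rceil!$.

(iii) If $\theta(1)>|S|^{1/10}$, then $\log\theta(1)\geq(n\log n)/20$. By (5.6), $n-f\leq n\log(n/f)\leq20C_1$. Hence $|B(\theta)|\leq n^{20C_1}$. By (A2), the quotient is at most $8n^{20C_1}e^{-\gamma\sqrt n}$.

All three bounds tend to zero. $\Box$

\head{Theorem 5.2}{\it There is an absolute constant $C_0$ with the following property. Let $V$ be an irreducible projective unitary representation of a finite group, and let $\Gamma$ be its image in ${\rm PGL}(V)$. If $\Gamma$ has a nonabelian simple normal subgroup $S$ with $|S|>C_0$, then almost every vector of $V$ is maximal spanning.}

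\head{Proof} Suppose not. By Lemmas 2.2 and 2.3, $\End(V)=V\otimes V^*$ has a deficient constituent $Y$. It is an ordinary representation of $\Gamma$. Let $\psi$ be its character, and put $d=\dim V$. By Proposition 3.3 and (2.5),
$$d/2<m\leq w,\qquad mw\leq d^2.\leqno(5.7)$$

First we show that $S$ acts nontrivially on $Y$. Let $\tilde S$ be the preimage of $S$ in ${\rm U}(V)$. By Clifford's theorem, the irreducible constituents of $V|_{\tilde S}$ have a common dimension. This dimension is at least $2$, because $\tilde S$ is not abelian. So their multiplicities add up to at most $d/2$, and $\dim\End_{\tilde S}(V)\leq d^2/4$. If $S$ acted trivially on $Y$, we would have $m^2\leq mw\leq d^2/4$, contrary to (5.7).

Let $\E_\Gamma$ and $\E_S$ denote averages over $\Gamma$ and $S$. The character of $\End(V)$ is $|\chi|^2$, where $\chi(g)$ is the trace of any unitary lift of $g$. We have $\E_\Gamma|\chi|^2=1$ and $|\chi|\leq d$. By H\"older's inequality,
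$$m=\E_\Gamma(|\chi|^2\bar\psi)\leq(\E_\Gamma|\chi|^{8/3})^{3/4}(\E_\Gamma|\psi|^4)^{1/4}\leq d^{1/2}(\E_\Gamma|\psi|^4)^{1/4}.$$
Together with (5.7), this gives
$$\E_\Gamma|\psi|^4\geq\frac{m^4}{d^2}\geq\frac{w^2m^6}{d^6}>\frac{w^2}{64}.\leqno(5.8)$$
The left side is the multiplicity of $Y$ in $Y\otimes Y^*\otimes Y$. So the $Y$-isotypic component of this product has dimension greater than $w^3/64$.

Let $\theta_1,\dots,\theta_t$ be the distinct constituents of $\psi|_S$. They are nontrivial and conjugate under $\Gamma$. They have a common degree $e$, and $t\leq|\Out(S)|$. Put
$$\eta=\frac{\psi|_S}{w}=\frac{\theta_1+\cdots+\theta_t}{te},\qquad\mbox{so that}\qquad te^2\,\E_S|\eta|^2=1.$$
The $Y$-isotypic component of $Y\otimes Y^*\otimes Y$ lies in the sum of the $\theta_i$-isotypic components for $S$. That sum has dimension
$$\sum_ie\,\E_S(\psi^2\bar\psi\,\bar\theta_i)=w^3te^2\,\E_S|\eta|^4.$$
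Hence $te^2\,\E_S|\eta|^4>1/64$. If $|\eta(s)|>1/16$, then $s\in B(\theta_i)$ for some $i$, and these $t$ sets have the same size. At all other points $|\eta|^4\leq|\eta|^2/256$. Since $|\eta|\leq1$, we obtain
$$\frac1{64}<\frac1{256}+\frac{t^2e^2|B(\theta_1)|}{|S|}.$$
This contradicts Lemma 5.1 when $|S|$ is large enough. $\Box$

\head{Corollary 5.3}{\it For all but finitely many finite simple groups, and for all but finitely many symmetric groups, every irreducible projective unitary representation has a maximal spanning vector.}

\head{Proof} If the projective image is cyclic, the representation has dimension one and the statement is trivial. Otherwise, for large groups in these families, the projective image is the whole group and Theorem 5.2 applies. $\Box$

\section{Examples}

We give three examples. The first shows that multiplicities can be almost as large as $d$, so the main theorem does not follow from section 3. In the second, the orbit has exactly the least size allowed by the conjecture. The third shows that irreducibility is needed in Theorem 4.4.

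\head{Example 6.1 (monomial representations)} Let $V=\Ind_H^G\lambda$ be an irreducible representation of a finite group, where $\lambda$ is a linear character. Let $U$ be irreducible with $b\geq a=[G:H]$. Then $\Delta(V,U)=0$.

Indeed, let $\tau$ be an irreducible character of $H$. Its multiplicity in $U|_H$ is the multiplicity of $U$ in $\Ind_H^G\tau$, which is at most $a\tau(1)/b\leq\tau(1)$. So $U|_H$ is a quotient of the regular representation and has a cyclic vector $u$. Let $v\neq0$ transform by $\lambda$ under $H$. Then $C(v,u)$ contains $v\otimes U$ and all its translates, which span $V\otimes U$.

For the affine group of the field with $q\geq3$ elements and its irreducible representation of dimension $d=q-1$, this recovers the existence statement in \cite{BFO} and its extension by Cheng. Here $\End(V)$ is the sum of the $q-1$ linear characters and $q-2$ copies of $V$. Thus $m=d-1$ for $Y=V$.

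\head{Example 6.2 (groups of central type)} Suppose that the projective image $\Gamma$ has order $d^2$. The operators (1.1) have Gram matrix
$$\bigl(|\ip{\pi(g)v}{\pi(h)v}|^2\bigr)_{g,h\in\Gamma}.\leqno(6.1)$$
The conjecture says that this matrix is invertible for some $v$. By Corollary 4.5, its corank is less than $4|\Gamma|^{5/6}$ for almost every $v$, whatever the group and the multiplier.

\head{Example 6.3 (reducible representations)} Let $t\geq3$ and $G={\rm U}(3t)$, and let $V=U$ be the sum of $2t$ copies of $E=\C^{3t}$. Then $V\otimes U$ consists of $4t^2$ copies of ${\rm Sym}^2E$ and $4t^2$ copies of $\Lambda^2E$. Since $4t^2\leq\dim\Lambda^2E$, it has a cyclic vector.

A generic pair $v,u$ consists of bases $(x_i)$, $(y_j)$ of two subspaces $E',E''\subset E$ of dimension $2t$. They meet in a subspace $E_0$ of dimension $t$. The wedge product $E'\otimes E''\rightarrow\Lambda^2E$ kills ${\rm Sym}^2E_0$. So the $x_i\wedge y_j$ satisfy at least $t(t+1)/2$ independent relations. As in Lemma 2.3, it follows that $C(v,u)$ has codimension at least
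$$\frac{t(t+1)}2\cdot\frac{3t(3t-1)}2\geq\frac{1}{16}\dim(V\otimes U).$$
Thus the existence of a cyclic vector does not by itself force a pure tensor to generate almost everything.

\end{document}
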